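\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\BL}{\mathrm{BL}}

\begin{document}

\title[Sharp conditions for exponential mixing]{Sharp conditions for exponential mixing of semilinear SPDEs with stable noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much noise a semilinear parabolic system needs in order to mix exponentially fast. The linear part has eigenvalues $-\gamma_k$, the nonlinearity is bounded and Lipschitz, and the noise is cylindrical $\alpha$-stable, $\alpha\in(0,2]$, with coefficients $\beta_k$. We first show that exponential mixing on Lipschitz observables holds for all nonlinearities with Lipschitz constant at most $L$ if and only if the modes with $\gamma_k\le L$ are forced. We then show that exponential mixing in total variation holds for all nonlinearities if and only if
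$$\int_1^\infty \max_{\gamma_k<\lambda}\log^+\frac1{\beta_k}\;\frac{d\lambda}{\lambda^2}<\infty .$$
The same condition characterizes the strong Feller property. When it fails, an arbitrarily small smooth nonlinearity makes two solutions have mutually singular laws at all times.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies the long time behaviour of the equation
\begin{equation}\label{eq}
dX(t)=[AX(t)+F(X(t))]\,dt+dZ_t,\qquad X(0)=x,
\end{equation}
in a Hilbert space $H$. Here $Ae_k=-\gamma_ke_k$ for an orthonormal basis $\{e_k\}$, the map $F$ is bounded and Lipschitz, and $Z_t=\sum_k\beta_kz_k(t)e_k$ is a cylindrical $\alpha$-stable process. The model was introduced by Priola and Zabczyk \cite{PZ}.

Priola, Xu and Zabczyk \cite[Theorem 2.6]{PXZ} obtained exponential mixing on $C^1_b$ observables when $F$ or its Lipschitz constant is small and
\begin{equation}\label{old}
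\beta_k\ge c\,\gamma_k^{1/\alpha-\sigma}\quad\text{for some }c>0,\ \sigma\in(0,1).
\end{equation}
Priola, Shirikyan, Xu and Zabczyk \cite[Theorem 2.8]{PSXZ} removed the smallness assumption and obtained convergence in total variation, again under \eqref{old}. Their result was generalized by Chojnowska-Michalik and Goldys \cite{CG}. Condition \eqref{old} serves to make the gradient estimate for the linear equation integrable in time. It requires a rough noise, and for the heat equation it restricts the space dimension to $d<2\alpha$. For degenerate noise, Sun, Xie and Xu \cite{SXX} proved exponential mixing on Lipschitz observables when a pure jump process, for instance a rotationally invariant stable one, acts on sufficiently many modes. For Wiener noise, results of this last kind are well known, see \cite{Od,BKS}. Exponentially small noise coefficients are known to be compatible with the strong Feller property for \emph{linear} equations, see \cite{DPZ,PZ} and the recent note \cite{LX}. As far as we know, the available total variation results for \eqref{eq} with a general Lipschitz $F$ all require a polynomial lower bound on $\beta_k$.

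Our main results, Theorems \ref{t:weak}, \ref{t:TV} and \ref{t:sharp}, replace these hypotheses by necessary and sufficient ones. The first gives the conclusion of \cite[Theorem 2.6]{PXZ} with no smallness assumption, provided only that $\beta_k>0$ whenever $\gamma_k$ does not exceed the Lipschitz constant of $F$. The second gives exponential mixing in total variation under the integral condition of the abstract. This condition allows any polynomial decay of $\beta_k$, and also $\beta_k=\exp(-\gamma_k^\theta)$ with $\theta<1$, for every $\alpha$. The third shows that neither condition can be weakened. Necessity refers to the whole class of nonlinearities; a particular $F$, such as $F=0$, may need less. To our knowledge the last two theorems are new also for Wiener noise.

The proofs draw on several known ideas. We write the noise as a time-changed Brownian motion and change the measure conditionally on the time change, as in \cite{Zh,WW,WZ}. We record the outcome as a log-Harnack inequality \cite{RW} or as its asymptotic version \cite{Xu,BWY}, and we derive mixing by the argument of the weak Harris theorem \cite{HMS}. To reach total variation we act on more and more modes during shorter and shorter time intervals. This is modelled on the Lebeau--Robbiano method of control theory \cite{LR}; see \cite{DM} for a logarithmic refinement of that method. The counterexample passes a signal to ever higher modes. Cascades of this type appear in deterministic counterexamples such as \cite{EKZ}.

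Section \ref{s:main} contains the notations and the statements. Section \ref{s:est} is devoted to the log-Harnack estimates. The three theorems are proved in Sections \ref{s:weak}, \ref{s:TV} and \ref{s:sharp}.

\section{Notations and main results}\label{s:main}

Let $H$ be a separable Hilbert space with norm $|\cdot|$ and orthonormal basis $\{e_k\}_{k\ge1}$, and write $x_k=\langle x,e_k\rangle$. For a real or $H$-valued map $f$ on $H$, we denote by $\|f\|_0$ its supremum norm and by $L_f$ its best Lipschitz constant, and we put $\|f\|_{\BL}=\|f\|_0+L_f$. The space of bounded real Borel functions is $B_b(H)$. For probability measures, $\|\nu-\nu'\|_{\TV}$ is the supremum of $|\nu(\Gamma)-\nu'(\Gamma)|$ over Borel sets $\Gamma$.

The following hypotheses are in force throughout.

\begin{assumption}\label{a}
\leavevmode
\begin{itemize}
\item $Ae_k=-\gamma_ke_k$, where $0<\gamma_1\le\gamma_2\le\cdots$ and $\gamma_k\to\infty$.
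\item $F:H\to H$ is bounded and Lipschitz.
\item $Z_t=\sum_k\beta_kz_k(t)e_k$, where the $z_k$ are independent L\'evy processes with $\E e^{i\xi z_k(t)}=e^{-t|\xi|^\alpha}$, $\alpha\in(0,2]$. The coefficients satisfy $\beta_k\ge0$ and $\sum_k\beta_k^\alpha/\gamma_k<\infty$.
\end{itemize}
\end{assumption}

We recall how the solution is built. Put
\begin{equation}\label{zeta}
\zeta_k(t)=\beta_k\int_{(0,t]}e^{-\gamma_k(t-s)}dz_k(s)
=\beta_k\Big(z_k(t)-\gamma_k\int_0^te^{-\gamma_k(t-s)}z_k(s)\,ds\Big).
\end{equation}
Let $Z_A(t)=\sum_k\zeta_k(t)e_k$ when this series converges in $H$, and $Z_A(t)=0$ otherwise. For each $t$ the series converges a.s., and
\begin{equation}\label{mom}
\sup_{t\ge0}\E|Z_A(t)|^p<\infty,\qquad 0<p<\alpha .
\end{equation}
This is \cite[Theorem 4.4]{PZ} for $\alpha<2$ and follows from the It\^o isometry for $\alpha=2$. By Fubini's theorem, a.s.\ the series converges for almost every $t$. For each path of $z=(z_k)$, Picard iteration gives a unique continuous solution of
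\begin{equation}\label{Y}
Y(t)=e^{tA}x+\int_0^te^{(t-s)A}F(Y(s)+Z_A(s))\,ds .
\end{equation}
Then $X(t,x)=Y(t)+Z_A(t)$ is a measurable function of $(t,x,z)$. It is the mild solution of \eqref{eq} and defines a Markov process, see \cite[Section 5]{PZ} and, for $\alpha=2$, \cite{DPZ}. We write $P_tf(x)=\E f(X(t,x))$ and denote the transition probabilities by $P_t(x,\cdot)$. From \eqref{Y} and Gronwall's lemma,
\begin{gather}
|X(t,x)-X(t,y)|\le e^{L_Ft}|x-y|,\label{lip}\\
|X(t,x)|\le e^{-\gamma_1t}|x|+\|F\|_0/\gamma_1+|Z_A(t)|.\label{bound}
\end{gather}

Our first theorem involves only finitely many of the $\beta_k$. The others may vanish.

\begin{theorem}\label{t:weak}
Suppose that $\beta_k>0$ for every $k$ with $\gamma_k\le L_F$. Then \eqref{eq} has a unique invariant probability measure $\mu$. For every $p>0$ there are $C,c>0$ such that
\begin{equation}\label{weakmix}
|P_tf(x)-\mu(f)|\le C(1+|x|^p)\,e^{-ct}\,\|f\|_{\BL}
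\end{equation}
for all $t\ge0$, $x\in H$ and bounded Lipschitz $f:H\to\R$.
\end{theorem}

To state the second theorem, define the nondecreasing function
$$\eta(\lambda)=\max_{k:\ \gamma_k<\lambda}\log^+\frac1{\beta_k}\in[0,\infty],\qquad\lambda>0,$$
with $\max\emptyset=0$ and $\log^+(1/0)=\infty$. Our condition is
\begin{equation}\label{N}
\int_1^\infty\frac{\eta(\lambda)}{\lambda^2}\,d\lambda<\infty .
\end{equation}
It implies that $\eta$ is finite everywhere, so that all $\beta_k$ are positive.

\begin{theorem}\label{t:TV}
Suppose that \eqref{N} holds.
\begin{enumerate}
\item[(i)] For every $t>0$ there is $K(t)<\infty$ such that, for all $x,y\in H$ and $g\in B_b(H)$,
\begin{gather}
P_tg(x)\le\log P_te^g(y)+K(t)|x-y|^2,\label{LH}\\
\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\TV}\le\sqrt{K(t)/2}\;|x-y|.\label{SF}
\end{gather}
In particular $P_t$ is strong Feller.
\item[(ii)] There is a unique invariant probability measure $\mu$, and for every $p>0$ there are $C,c>0$ such that
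\begin{equation}\label{TVmix}
\|P_t(x,\cdot)-\mu\|_{\TV}\le C(1+|x|^p)\,e^{-ct},\qquad t\ge0,\ x\in H.
\end{equation}
\end{enumerate}
\end{theorem}

The third theorem is the converse of the first two.

\begin{theorem}\label{t:sharp}
Let $A$ and $Z$ be as in Assumption \ref{a}.
\begin{enumerate}
\item[(i)] If $\beta_k=0$ for some $k$, then there is a bounded $F$ with $L_F=\gamma_k$ for which \eqref{weakmix} holds for no measure $\mu$.
\item[(ii)] Suppose that \eqref{N} fails, and let $\e>0$. There are a $C^\infty$ map $F:H\to H$ with bounded derivatives of all orders and $\|F\|_{\BL}\le\e$, a Borel set $\Gamma\subset H$, and a sequence $x^j\to0$, such that
$$P_t(x^j,\Gamma)=1,\qquad P_t(0,\Gamma)=0\qquad\text{for all $t>0$ and all $j$.}$$
\end{enumerate}
\end{theorem}

In case (ii) the function $P_t1_\Gamma$ is discontinuous at $0$ for every $t>0$, and it has no constant limit as $t\to\infty$. Hence Theorems \ref{t:TV} and \ref{t:sharp} give the following characterization.

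\begin{corollary}
For given $A$ and $Z$, condition \eqref{N} is equivalent to each of the following statements.
\begin{enumerate}
\item[(a)] For every bounded Lipschitz $F$, the estimate \eqref{TVmix} holds.
\item[(b)] For every bounded Lipschitz $F$, there is a probability measure $\mu$ with $P_tf(x)\to\mu(f)$ for all $f\in B_b(H)$ and $x\in H$.
\item[(c)] For every bounded Lipschitz $F$, some $P_t$ with $t>0$ is strong Feller.
\end{enumerate}
\end{corollary}

\begin{example}
Let $A$ be the Dirichlet Laplacian on $H=L^2([0,\pi]^d)$. The modes are indexed by $k\in\N^d$, and $\gamma_k=|k|^2$. Let $F$ be bounded and Lipschitz.
\begin{itemize}
\item If the finitely many modes with $|k|^2\le L_F$ are forced, then \eqref{weakmix} holds.
\item Let $\beta_k=|k|^\beta$. Assumption \ref{a} reads $d+\alpha\beta<2$, and under it \eqref{TVmix} holds, for all $d\ge1$ and $\alpha\in(0,2]$. Condition \eqref{old} would require in addition $2/\alpha-\beta<2$, hence $d<2\alpha$.
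\item The estimate \eqref{TVmix} also holds for the spatially analytic noise with $\beta_k=e^{-|k|}$.
\item Let $\beta_k=\exp\big(-|k|^2/\log^s(2+|k|)\big)$ with $s>0$. Then $\eta(\lambda)$ is comparable to $\lambda/\log^s\lambda$ for large $\lambda$, so \eqref{N} holds exactly when $s>1$. For every $s>0$ we have $\sup_ke^{-\gamma_kt}\gamma_k^{1/\alpha}/\beta_k<\infty$ for all $t>0$, and so the linear equation is strong Feller (\cite[Theorem 4.14]{PZ}, or \cite{DPZ} if $\alpha=2$). For $s\le1$ this property is destroyed by an arbitrarily small smooth map $F:H\to H$.
\end{itemize}
\end{example}

\section{Log-Harnack estimates}\label{s:est}

In this section we write $L=L_F$.

\subsection{A shift of the noise}
Since $P_t$ depends only on the law of $z$, we may assume that $z_k(t)=W_k(S_k(t))$. Here the $W_k$ are standard Brownian motions, the $S_k$ are subordinators with $\E e^{-uS_k(t)}=e^{-t(2u)^{\alpha/2}}$, and all these processes are independent. For $\alpha=2$ this means $S_k(t)=2t$. Integrating the Laplace transform in $u$ gives
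\begin{equation}\label{invS}
\E\frac1{S_k(\tau)}=m_\alpha\tau^{-2/\alpha},\qquad m_\alpha=\int_0^\infty e^{-(2u)^{\alpha/2}}du<\infty .
\end{equation}
For $\lambda,\tau>0$ put
$$q(\lambda,\tau)=e^{-\lambda\tau}+e^{L\tau}-1,\qquad
\kappa(\lambda,\tau)=\tfrac12m_\alpha\,\tau^{-2/\alpha}e^{2\eta(\lambda)} .$$
By shifting the noise in the modes with $\gamma_k<\lambda$, one can multiply the distance between two solutions by at most $q$ in time $\tau$. The entropy of the shift is at most $\kappa$ times the squared initial distance. The next lemma expresses this in a form that is easy to iterate.

\begin{lemma}\label{l:step}
Let $\lambda,\tau>0$ with $\eta(\lambda)<\infty$, and let $r\ge0$, $c\in\R$. Suppose that $u,w\in B_b(H)$ satisfy
$$u(x')\le w(y')+c\qquad\text{whenever }|x'-y'|\le q(\lambda,\tau)\,r .$$
Then
$$P_\tau u(x)\le\log P_\tau e^w(y)+c+\kappa(\lambda,\tau)\,r^2\qquad\text{whenever }|x-y|\le r .$$
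\end{lemma}

\begin{proof}
Let $v=x-y$ and let $J$ be the finite set $\{k:\gamma_k<\lambda\}$. For $k\in J$ and $t\in[0,\tau]$ define
$$I_k(t)=\int_{(0,t]}e^{\gamma_ks}dS_k(s),\qquad h_k=\frac{v_k}{\beta_kI_k(\tau)} .$$
Note that $I_k(\tau)\ge S_k(\tau)>0$ a.s. Put $h_k=0$ for $k\notin J$, and set
\begin{gather*}
\widetilde W_k(s)=W_k(s)-h_k\,(s\wedge S_k(\tau)),\qquad \tilde z_k(t)=\widetilde W_k(S_k(t)),\\
R=\exp\sum_{k\in J}\Big(h_kW_k(S_k(\tau))-\tfrac12h_k^2S_k(\tau)\Big).
\end{gather*}
Conditionally on $S=(S_k)$, the numbers $h_k$ and $S_k(\tau)$ are constants. So $\E[R\,|\,S]=1$, and by the Cameron--Martin theorem the pair $(\widetilde W,S)$ has under $R\,d\PP$ the law that $(W,S)$ has under $\PP$. Moreover, by \eqref{invS},
\begin{equation}\label{ent}
\E[R\log R]=\frac12\,\E\sum_{k\in J}h_k^2S_k(\tau)
\le\frac12\sum_{k\in J}\frac{v_k^2}{\beta_k^2}\,\E\frac1{S_k(\tau)}\le\kappa(\lambda,\tau)\,r^2 .
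\end{equation}

Let $\widetilde X$ be the solution starting from $x$ and driven by $\tilde z$. Then $P_\tau u(x)=\E[R\,u(\widetilde X(\tau))]$. We compare $\widetilde X$ with $X(\cdot,y)$, which is driven by $z$. On $[0,\tau]$ we have $\tilde z_k=z_k-h_kS_k$. Thus, for $k\in J$, replacing $z$ by $\tilde z$ in \eqref{zeta} subtracts
$$\beta_kh_ke^{-\gamma_kt}I_k(t)=e^{-\gamma_kt}v_k\,\frac{I_k(t)}{I_k(\tau)}$$
from $\zeta_k(t)$, and the other $\zeta_k$ do not change. Let $\mathcal T$ be the set of $t\in[0,\tau]$ at which $\sum_k\zeta_k(t)^2<\infty$. Almost surely, $\mathcal T$ has full measure and contains $\tau$. For $t\in\mathcal T$ the difference $\rho(t)=\widetilde X(t)-X(t,y)$ satisfies
$$\rho(t)=b(t)+\int_0^te^{(t-s)A}\big[F(\widetilde X(s))-F(X(s,y))\big]ds,$$
where
$$b(t)=\sum_{k\in J}e^{-\gamma_kt}\Big(1-\frac{I_k(t)}{I_k(\tau)}\Big)v_ke_k+\sum_{k\notin J}e^{-\gamma_kt}v_ke_k .$$
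We have $|b(t)|\le r$ on $[0,\tau]$, and $|b(\tau)|\le e^{-\lambda\tau}r$ because the first sum vanishes at $t=\tau$. Since $\rho$ is bounded on $\mathcal T$, Gronwall's lemma gives $|\rho(t)|\le e^{Lt}r$ there. Therefore
$$|\rho(\tau)|\le e^{-\lambda\tau}r+\int_0^\tau Le^{Ls}r\,ds=q(\lambda,\tau)\,r\qquad\text{a.s.}$$
The hypothesis now yields $P_\tau u(x)\le\E[R\,w(X(\tau,y))]+c$. We conclude by \eqref{ent} and the entropy inequality $\E[R\xi]\le\E[R\log R]+\log\E e^\xi$, valid for bounded $\xi$.
\end{proof}

\subsection{Iteration of the estimate}

\begin{lemma}\label{l:iter}
For $0\le n<N$ let $\lambda_n,\tau_n>0$ with $\eta(\lambda_n)<\infty$. Put $Q_0=1$ and $Q_{n+1}=q(\lambda_n,\tau_n)Q_n$. Let $s\ge0$ and $t=\tau_0+\dots+\tau_{N-1}+s$. Then, for every bounded Lipschitz $g$ and all $x,y\in H$,
$$P_tg(x)\le\log P_te^g(y)+|x-y|^2\sum_{n<N}\kappa(\lambda_n,\tau_n)Q_n^2+L_g\,e^{Ls}Q_N|x-y| .$$
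\end{lemma}

\begin{proof}
Let $r=|x-y|$. For $0\le n\le N$ put
$$t_n=s+\sum_{n\le i<N}\tau_i,\qquad c_n=L_ge^{Ls}Q_Nr+r^2\sum_{n\le i<N}\kappa(\lambda_i,\tau_i)Q_i^2 .$$
We claim that
$$P_{t_n}g(x')\le\log P_{t_n}e^g(y')+c_n\qquad\text{whenever }|x'-y'|\le Q_nr .$$
For $n=N$ this follows from \eqref{lip} and Jensen's inequality. To pass from $n+1$ to $n$, apply Lemma \ref{l:step} with parameters $(\lambda_n,\tau_n)$, radius $Q_nr$, $u=P_{t_{n+1}}g$ and $w=\log P_{t_{n+1}}e^g$. The case $n=0$ is the assertion.
\end{proof}

We use this lemma twice. The first time, all the steps are equal.

\begin{proposition}\label{p:asym}
Suppose that $\beta_k>0$ whenever $\gamma_k\le L$. There are $\tau,K_0>0$ and $q\in(0,1)$ such that
$$P_{N\tau}g(x)\le\log P_{N\tau}e^g(y)+K_0|x-y|^2+L_g\,q^N|x-y|$$
for all $N\ge1$, $x,y\in H$ and bounded Lipschitz $g$.
\end{proposition}

\begin{proof}
Let $\lambda$ be the smallest $\gamma_k$ that is larger than $L$. Then $\eta(\lambda)<\infty$. The function $q(\lambda,\cdot)$ equals $1$ at $0$ and has derivative $L-\lambda<0$ there. So $q=q(\lambda,\tau)<1$ for some $\tau>0$. Apply Lemma \ref{l:iter} with $(\lambda_n,\tau_n)=(\lambda,\tau)$ and $s=0$, and take $K_0=\kappa(\lambda,\tau)/(1-q^2)$.
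\end{proof}

The second time, we double the frequency as soon as the distance is small enough to offset the weaker noise in the new modes.

\begin{proposition}\label{p:LH}
Let $\bar\eta\ge\eta$ be a finite nondecreasing function on $(0,\infty)$, and let $\lambda>0$, $\lambda\ge10L$. Put
$$T(\lambda)=\sum_{j\ge0}\frac2{2^j\lambda}\Big(\bar\eta(2^{j+1}\lambda)-\bar\eta(2^j\lambda)+2+\frac1\alpha\Big).$$
If $T(\lambda)\le t<\infty$, then \eqref{LH} holds with $K(t)=m_\alpha\lambda^{2/\alpha}e^{2\bar\eta(\lambda)}$.
\end{proposition}

\begin{proof}
For $j\ge0$ let $\Lambda_j=2^j\lambda$ and
$$n_j=\big\lceil\bar\eta(\Lambda_{j+1})-\bar\eta(\Lambda_j)+1+1/\alpha\big\rceil .$$
Form the infinite sequence $(\lambda_n,\tau_n)_{n\ge0}$ by taking $(\Lambda_0,2/\Lambda_0)$ $n_0$ times, then $(\Lambda_1,2/\Lambda_1)$ $n_1$ times, and so on. Then $\sum_n\tau_n\le T(\lambda)\le t$. Since $\Lambda_j\ge10L$,
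$$q(\Lambda_j,2/\Lambda_j)\le e^{-2}+e^{1/5}-1<e^{-1},$$
and so $Q_n\le e^{-n}$. The steps that use $\Lambda_j$ have indices $n=M_j+i$ with $0\le i<n_j$, where
$$M_j=\sum_{l<j}n_l\ge\bar\eta(\Lambda_j)-\bar\eta(\lambda)+j(1+1/\alpha).$$
For such a step,
$$\kappa(\lambda_n,\tau_n)Q_n^2\le\tfrac12m_\alpha(2^j\lambda)^{2/\alpha}e^{2\bar\eta(\Lambda_j)-2M_j-2i}
\le\tfrac12m_\alpha\lambda^{2/\alpha}e^{2\bar\eta(\lambda)}e^{-2j-2i}.$$
As $(1-e^{-2})^{-2}<2$, the sum over $i$ and $j$ is at most $K(t)$. For bounded Lipschitz $g$ and any $N$, Lemma \ref{l:iter} now gives
$$P_tg(x)\le\log P_te^g(y)+K(t)|x-y|^2+L_g\,e^{Lt-N}|x-y| .$$
Letting $N\to\infty$ we obtain \eqref{LH} for such $g$. Any $g\in B_b(H)$ is the limit, almost everywhere for $P_t(x,\cdot)+P_t(y,\cdot)$, of a uniformly bounded sequence of Lipschitz functions. The general case follows by dominated convergence.
\end{proof}

\section{Proof of Theorem \ref{t:weak}}\label{s:weak}

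We follow the scheme of the weak Harris theorem \cite{HMS} and give the details. It is enough to consider $p<\min(1,\alpha)$. Let $V(x)=|x|^p$. By \eqref{mom} and \eqref{bound}, there is $M>0$ such that
\begin{equation}\label{lyap}
P_tV\le e^{-p\gamma_1t}V+M,\qquad t\ge0 .
\end{equation}
Take $\tau,K_0,q$ from Proposition \ref{p:asym} and set
$$a=\sqrt{8K_0},\qquad r_0=(8M)^{1/p},\qquad s_0=4(K_0r_0^2+1),\qquad\delta=e^{-s_0}<\tfrac12 .$$
Fix $N$ so large that $q^N$, $ar_0q^N$ and $e^{-p\gamma_1N\tau}$ are all at most $1/4$, and let $T=N\tau$.

Consider the metric $d(x,y)=1\wedge a|x-y|$. Let $\mathcal W(x,y)$ be the infimum of $\E\,d(\xi,\xi')$ over all couplings $(\xi,\xi')$ of $P_T(x,\cdot)$ and $P_T(y,\cdot)$. By Kantorovich duality, $\mathcal W(x,y)$ is the supremum of $P_Tf(x)-P_Tf(y)$ over the functions $f$ that are $1$-Lipschitz for $d$. Adding a constant, we may assume $0\le f\le1$; also $L_f\le a$. For such $f$, any $s>0$ and $r=|x-y|$, Proposition \ref{p:asym} gives
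\begin{equation}\label{sf}
sP_Tf(x)\le\log P_Te^{sf}(y)+K_0r^2+s\,aq^Nr .
\end{equation}

\smallskip\noindent\emph{Step 1: $\mathcal W(x,y)\le ar/2$.}
Hoeffding's lemma states that
\begin{equation}\label{hoef}
\log\E e^{s\xi}\le s\,\E\xi+s^2/8\qquad\text{if }0\le\xi\le1 .
\end{equation}
For $r>0$, taking $s=ar$ in \eqref{sf} we get
$$P_Tf(x)-P_Tf(y)\le\frac{ar}8+\frac{K_0r}a+aq^Nr\le\frac{ar}2 .$$

\smallskip\noindent\emph{Step 2: $\mathcal W(x,y)\le1-\delta$ if $r\le r_0$.}
Suppose that $P_Tf(x)-P_Tf(y)>1-\delta$. Then $P_Tf(x)>1/2$ and $P_Tf(y)<\delta$. By convexity $e^{s_0f}\le1+e^{s_0}f$, so $P_Te^{s_0f}(y)<2$. Now \eqref{sf} gives $s_0/2<\log2+K_0r_0^2+s_0/4$, which contradicts the choice of $s_0$.

\smallskip\noindent\emph{Step 3: contraction.}
Let $\e=\delta/(2M)$, $U=V(x)+V(y)$ and $D(x,y)=d(x,y)(1+\e U)$. We claim that
\begin{equation}\label{contr}
\mathcal W(x,y)\big(1+\e P_TV(x)+\e P_TV(y)\big)\le\theta D(x,y),
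\end{equation}
where
$$\theta=\max\Big\{\frac34,\ 1-\delta^2,\ \frac{1+2\delta}{1+4\delta}\Big\}<1 .$$
By \eqref{lyap}, the second factor on the left is at most $1+\delta+\e U/4$, which is at most $(1+\delta)(1+\e U)$. If $d(x,y)<1$, the claim follows from Step 1. If $d(x,y)=1$ and $U\le8M$, then $r^p\le U$ gives $r\le r_0$, and the claim follows from Step 2. If $d(x,y)=1$ and $U>8M$, then $\e U>4\delta$, and we use $\mathcal W\le1$ together with
$$1+\delta+\frac{\e U}4\le1+\frac{\e U}2\le\frac{1+2\delta}{1+4\delta}\,(1+\e U).$$

For $f\in B_b(H)$ let $[f]=\sup_{x\ne y}|f(x)-f(y)|/\sqrt{D(x,y)}$. For any coupling $(\xi,\xi')$ as above, the Cauchy--Schwarz inequality gives
$$|P_Tf(x)-P_Tf(y)|\le[f]\,\big(\E\,d(\xi,\xi')\big)^{1/2}\big(1+\e P_TV(x)+\e P_TV(y)\big)^{1/2}.$$
Taking the infimum and using \eqref{contr}, we obtain $[P_Tf]\le\sqrt\theta\,[f]$.

\smallskip\noindent\emph{Step 4: conclusion.}
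Since $d\le\sqrt D$, we have $[f]\le\max(2,1/a)\|f\|_{\BL}$. By \eqref{lip}, $\|P_sf\|_{\BL}\le e^{L_FT}\|f\|_{\BL}$ for $0\le s\le T$. Writing $P_t=P_T^nP_s$ with such an $s$, we find $C,c>0$ with
\begin{equation}\label{two}
|P_tf(x)-P_tf(y)|\le Ce^{-ct}\|f\|_{\BL}\,(1+V(x)+V(y)).
\end{equation}
Integrating in $y$ against $P_s(x,\cdot)$ and using \eqref{lyap} gives, for all $s,t\ge0$,
\begin{equation}\label{cauchy}
|P_tf(x)-P_{t+s}f(x)|\le Ce^{-ct}\|f\|_{\BL}\,(1+M+2V(x)).
\end{equation}
The probability measures on $H$ form a complete space for the metric dual to $\|\cdot\|_{\BL}$, see \cite[Chapter 11]{Du}. So $P_t(x,\cdot)$ converges to a probability measure $\mu$, which by \eqref{two} does not depend on $x$. Letting $s\to\infty$ in \eqref{cauchy} gives \eqref{weakmix}. As $P_sf$ is bounded and Lipschitz whenever $f$ is, $\mu(P_sf)=\lim_tP_{t+s}f(x)=\mu(f)$, and $\mu$ is invariant. If $\nu$ is another invariant probability measure, then $\nu(f)=\nu(P_tf)\to\mu(f)$ by dominated convergence, so $\nu=\mu$. \qed

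\begin{remark}
Lemma \ref{l:step} does not use the mutual independence of the subordinators $S_k$; they may all be equal. The proof therefore also covers a rotationally invariant stable noise on the span of $e_1,\dots,e_n$, for which \eqref{mom} is checked in \cite[Section 2]{SXX}. For this noise, the requirement in \cite{SXX} that $n$ be sufficiently large can be replaced by $\gamma_{n+1}>L_F$.
\end{remark}

\section{Proof of Theorem \ref{t:TV}}\label{s:TV}

We apply Proposition \ref{p:LH} with $\bar\eta=\eta$. By monotonicity,
$$\frac{\eta(2^{j+1}\lambda)}{2^{j+2}\lambda}\le\int_{2^{j+1}\lambda}^{2^{j+2}\lambda}\frac{\eta(u)}{u^2}\,du,$$
and hence
$$T(\lambda)\le8\int_{2\lambda}^\infty\frac{\eta(u)}{u^2}\,du+\frac4\lambda\Big(2+\frac1\alpha\Big).$$
By \eqref{N} the right-hand side tends to $0$ as $\lambda\to\infty$. So for each $t>0$ there is $\lambda\ge10L_F$ with $T(\lambda)\le t$, and \eqref{LH} follows.

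Next let $f$ be a Borel function with $0\le f\le1$. Taking $g=sf$ in \eqref{LH} and using \eqref{hoef}, we get
$$P_tf(x)-P_tf(y)\le\frac s8+\frac{K(t)|x-y|^2}s,\qquad s>0 .$$
Minimizing over $s$ gives \eqref{SF}.

Since all $\beta_k$ are positive, Theorem \ref{t:weak} applies and provides $\mu$. For $f$ as above, \eqref{SF} gives $\|P_1f\|_{\BL}\le1+\sqrt{K(1)/2}$. For $t\ge1$,
$$P_tf(x)-\mu(f)=P_{t-1}(P_1f)(x)-\mu(P_1f),$$
so \eqref{TVmix} follows from \eqref{weakmix}. For $t<1$ it holds after enlarging $C$. \qed

\begin{remark}
Proposition \ref{p:LH} gives explicit bounds for $0<t\le1$. If $\beta_k\ge c\gamma_k^{-\delta}$ with $\delta\ge0$, take $\bar\eta(\lambda)=\delta\log^+\lambda+\log^+(1/c)$. Then $T(\lambda)\le C/\lambda$, so one may take $K(t)=Ct^{-2(\delta+1/\alpha)}$. Thus \eqref{SF} holds with the rate $t^{-(\delta+1/\alpha)}$ whether or not this rate is integrable at $0$. If $\beta_k\ge c\exp(-b\gamma_k^\theta)$ with $b>0$ and $0<\theta<1$, take $\bar\eta(\lambda)=b\lambda^\theta+\log^+(1/c)$. Then $T(\lambda)\le C\lambda^{\theta-1}$ for $\lambda\ge1$, and one may take $K(t)=\exp(Ct^{-\theta/(1-\theta)})$.
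\end{remark}

\section{Proof of Theorem \ref{t:sharp}}\label{s:sharp}

For (i), let $\chi(s)=\max(-1,\min(s,1))$ and $F(x)=\gamma_k\chi(x_k)e_k$. The $k$-th coordinate solves $\dot X_k=-\gamma_kX_k+\gamma_k\chi(X_k)$, so it is constant in time when $|x_k|\le1$. For $f(x)=\chi(x_k)$ we get $P_tf(0)=0$ and $P_tf(e_k)=1$ for all $t$. This rules out \eqref{weakmix}.

We turn to (ii). If some $\beta_k$ vanishes, take $F=0$, $\Gamma=\{x:x_k\ne0\}$ and $x^j=e_k/j$. From now on we assume that all $\beta_k$ are positive and that \eqref{N} fails, and we write $\ell_k=\log(1/\beta_k)$.

The idea is as follows. A signal of size $\beta_k^{1/4}$ in mode $k$ stays above $\beta_k^{1/2}$, and so well above the noise, for a time $\ell_k/(4\gamma_k)$. Before it fades, the nonlinearity copies it to a higher mode with much weaker noise. The failure of \eqref{N} allows these times to add up to any prescribed amount, using only arbitrarily high modes.

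\subsection{Chains of modes}

\begin{lemma}\label{l:chain}
Given $n\ge1$, $B\ge1$ and $k_*\ge0$, there are indices $k_*<k_0<\dots<k_m$ such that
$$\ell_{k_0}\ge B,\qquad\sum_{i=0}^m\frac{\ell_{k_i}}{\gamma_{k_i}}\ge4n,$$
and moreover $\gamma_{k_i}\le\ell_{k_i}^2$ for $0\le i\le m$ and $\ell_{k_i}\ge4n\,\ell_{k_{i-1}}$ for $1\le i\le m$.
\end{lemma}

\begin{proof}
Let $I=\{k>k_*:\ \gamma_k\ge B^2,\ \ell_k\ge\sqrt{\gamma_k}\}$. Define $\eta_I$ like $\eta$, using only the indices in $I$. All but finitely many $k\notin I$ satisfy $\ell_k<\sqrt{\gamma_k}$. Hence $\eta(\lambda)\le\eta_I(\lambda)+\sqrt\lambda+C$, and $\int_1^\infty\eta_I(\lambda)\lambda^{-2}d\lambda=\infty$. In particular $\ell_k$ is unbounded on $I$, and we can define
$$k_0=\min I,\qquad k_{i+1}=\min\{k\in I:\ k>k_i,\ \ell_k\ge4n\,\ell_{k_i}\}.$$
By induction, $\ell_k<4n\,\ell_{k_i}$ for all $k\in I$ with $k<k_{i+1}$. So $\eta_I\le4n\,\ell_{k_i}$ on $(\gamma_{k_i},\gamma_{k_{i+1}}]$, while $\eta_I=0$ on $(0,\gamma_{k_0}]$. It follows that
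$$\infty=\int_1^\infty\frac{\eta_I(\lambda)}{\lambda^2}\,d\lambda\le4n\sum_{i\ge0}\frac{\ell_{k_i}}{\gamma_{k_i}} .$$
It remains to stop the sequence at a large enough $m$.
\end{proof}

Fix $\Theta\ge50$. For $n=2,3,\dots$ in turn, apply the lemma with $B=n\Theta$ and with $k_*$ the last index chosen so far ($k_*=0$ for $n=2$). This gives disjoint chains $k(n,0)<\dots<k(n,m_n)$. Put
$$\ell_{n,i}=\ell_{k(n,i)},\qquad a_{n,i}=e^{-\ell_{n,i}/2}=\sqrt{\beta_{k(n,i)}} .$$
We have $\ell_{n,i}\ge8^in\Theta\ge100$. Consequently, for every $b>0$,
\begin{equation}\label{sum}
\sum_{n,i}a_{n,i}^{\,b}\le\sum_{n\ge2}\sum_{i\ge0}e^{-b8^in\Theta/2}<\infty,
\end{equation}
and the right-hand side tends to $0$ as $\Theta\to\infty$.

Let $\varphi:\R\to[0,1]$ be smooth, with $\varphi=0$ on $(-\infty,1]$ and $\varphi=1$ on $[2,\infty)$. Define
$$F(x)=\sum_{n\ge2}\sum_{i=1}^{m_n}(a_{n,i-1})^n\,\varphi\Big(\frac{x_{k(n,i-1)}}{a_{n,i-1}}\Big)\,e_{k(n,i)} .$$
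The derivative of order $l\ge0$ of the $(n,i)$ term has norm at most $(a_{n,i-1})^{n-l}\sup|\varphi^{(l)}|$. This is at most $a_{n,i-1}\sup|\varphi^{(l)}|$ when $n>l$, and only finitely many terms have $n\le l$. By \eqref{sum}, $F$ is $C^\infty$ with bounded derivatives of all orders, and
$$\|F\|_{\BL}\le(1+\sup|\varphi'|)\sum_{n,i}a_{n,i}\le\e$$
if $\Theta$ is large enough. Finally let
\begin{gather*}
x^j=\sum_{n\ge j}3e^{-\ell_{n,0}/4}\,e_{k(n,0)},\qquad j\ge2,\\
\Gamma=\{x\in H:\ x_{k(n,m_n)}\ge2a_{n,m_n}\text{ for all large }n\}.
\end{gather*}
By \eqref{sum}, $x^j\in H$ and $x^j\to0$.

\subsection{Propagation along a chain}
Fix $t>0$ and $j\ge2$. By \eqref{zeta}, $\sup_{[0,t]}|\zeta_k|\le2\beta_k\sup_{[0,t]}|z_k|$. L\'evy's maximal inequality and the finiteness of $\E|z_k(t)|^{\alpha/2}$ give
$$\PP\Big(\sup_{[0,t]}|\zeta_{k(n,i)}|>a_{n,i}\Big)\le2\,\PP\Big(|z_1(t)|>\frac1{2a_{n,i}}\Big)\le C_t\,a_{n,i}^{\alpha/2}.$$
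By \eqref{sum} and the Borel--Cantelli lemma, almost surely for all large $n$,
\begin{equation}\label{quiet}
\sup_{[0,t]}|\zeta_{k(n,i)}|\le a_{n,i},\qquad0\le i\le m_n .
\end{equation}
Fix a path for which the series defining $Z_A(s)$ converges at $s=t$ and for almost every $s$. Fix $n\ge\max(j,t,1/t)$ for which \eqref{quiet} holds. We shall show that
\begin{equation}\label{goal}
X_{k(n,m_n)}(t,0)\le a_{n,m_n},\qquad X_{k(n,m_n)}(t,x^j)\ge2a_{n,m_n}.
\end{equation}
This implies $P_t(0,\Gamma)=0$ and $P_t(x^j,\Gamma)=1$, as required.

We now drop $n$ from the notation and label everything by the position $i=0,\dots,m$ in the chain. Thus $\ell_i=\ell_{n,i}$, $a_i=a_{n,i}$, $g_i=\gamma_{k(n,i)}$, and $Y_i,\zeta_i$ are the coordinates with index $k(n,i)$. For both initial conditions, \eqref{Y} gives $Y_0(s)=e^{-g_0s}Y_0(0)$ and
\begin{equation}\label{chain}
Y_i(s)=a_{i-1}^n\int_0^se^{-g_i(s-u)}\,\varphi\Big(\frac{Y_{i-1}(u)+\zeta_{i-1}(u)}{a_{i-1}}\Big)du,\qquad1\le i\le m .
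\end{equation}

For the initial condition $0$ we have $Y_0=0$. By \eqref{quiet}, \eqref{chain} and induction, every $Y_i$ vanishes on $[0,t]$. This proves the first inequality in \eqref{goal}.

For the initial condition $x^j$, put
$$\delta_i=\ell_i^{-2},\qquad d_i=\frac{\ell_i}{4g_i},\qquad s_i=\delta_1+\dots+\delta_i,\qquad s_i'=d_0+\dots+d_i,$$
with $s_0=0$. Since $g_i\le\ell_i^2$ and $\ell_i\ge4$, we have $\delta_i\le1/g_i\le d_i$. Also $\delta_i\le\delta_0\le d_0$. Hence $s_i\le s_{i-1}'$ for $i\ge1$. We claim that
\begin{equation}\label{on}
Y_i(s)\ge3a_i\qquad\text{for }s\in[s_i,s_i']\cap[0,t].
\end{equation}
For $i=0$ and $s\le d_0$, we have $Y_0(s)=3e^{-\ell_0/4-g_0s}\ge3a_0$. Assume \eqref{on} for $i-1$, and let $s\in[s_i,s_i']\cap[0,t]$. Put $\sigma=\min(s,s_{i-1}')$. Then $\sigma\ge s_i$ and $s-\sigma\le d_i$, and
$$[\sigma-\delta_i,\sigma]\subset[s_{i-1},s_{i-1}']\cap[0,t].$$
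On this interval $Y_{i-1}+\zeta_{i-1}\ge2a_{i-1}$, so the factor $\varphi$ in \eqref{chain} equals $1$. Elsewhere it is nonnegative. Since $\ell_i\ge4n\ell_{i-1}$, we have $a_{i-1}^n\ge e^{-\ell_i/8}$. Therefore
$$Y_i(s)\ge a_{i-1}^n\,\delta_i\,e^{-g_i(d_i+\delta_i)}\ge\ell_i^{-2}\,e^{-3\ell_i/8-1}\ge3e^{-\ell_i/2}=3a_i,$$
where we used that $e^{\ell/8}\ge3e\,\ell^2$ for $\ell\ge100$. This proves \eqref{on}.

Finally, $s_m\le\sum_{i\ge1}(8^in\Theta)^{-2}\le1/n\le t$, and $s_m'\ge n\ge t$ by Lemma \ref{l:chain}. So \eqref{on} applies with $i=m$ and $s=t$, and $Y_m(t)+\zeta_m(t)\ge2a_m$ by \eqref{quiet}. This is the second inequality in \eqref{goal}. \qed

\begin{thebibliography}{99}

\bibitem{BWY} J. Bao, F.-Y. Wang and C. Yuan, \emph{Asymptotic log-Harnack inequality and applications for stochastic systems of infinite memory}, Stochastic Process. Appl. 129 (2019); arXiv:1710.01042.

\bibitem{BKS} O. Butkovsky, A. Kulik and M. Scheutzow, \emph{Generalized couplings and ergodic rates for SPDEs and other Markov models}, Ann. Appl. Probab. 30 (2020).

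\bibitem{CG} A. Chojnowska-Michalik and B. Goldys, \emph{Exponential ergodicity of semilinear equations driven by L\'evy processes in Hilbert spaces}, Banach Center Publ. 105 (2015); arXiv:1404.3323.

\bibitem{DPZ} G. Da Prato and J. Zabczyk, \emph{Ergodicity for Infinite Dimensional Systems}, Cambridge University Press, 1996.

\bibitem{Du} R. M. Dudley, \emph{Real Analysis and Probability}, Cambridge University Press, 2002.

\bibitem{DM} T. Duyckaerts and L. Miller, \emph{Resolvent conditions for the control of parabolic equations}, J. Funct. Anal. 263 (2012).

\bibitem{EKZ} A. Eden, V. Kalantarov and S. Zelik, \emph{Counterexamples to regularity of Ma\~n\'e projections in the theory of attractors}, Russian Math. Surveys 68 (2013).

\bibitem{HMS} M. Hairer, J. C. Mattingly and M. Scheutzow, \emph{Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations}, Probab. Theory Related Fields 149 (2011).

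\bibitem{LR} G. Lebeau and L. Robbiano, \emph{Contr\^ole exact de l'\'equation de la chaleur}, Comm. Partial Differential Equations 20 (1995).

\bibitem{LX} Z. Liu and S. Xiang, \emph{A note on the strong Feller property via the moment method}, arXiv:2605.26439 (2026).

\bibitem{Od} C. Odasso, \emph{Exponential mixing for stochastic PDEs: the non-additive case}, Probab. Theory Related Fields 140 (2008).

\bibitem{PSXZ} E. Priola, A. Shirikyan, L. Xu and J. Zabczyk, \emph{Exponential ergodicity and regularity for equations with L\'evy noise}, Stochastic Process. Appl. 122 (2012); arXiv:1102.5553.

\bibitem{PXZ} E. Priola, L. Xu and J. Zabczyk, \emph{Exponential mixing for some SPDEs with L\'evy noise}, Stoch. Dyn. 11 (2011); arXiv:1010.4530.

\bibitem{PZ} E. Priola and J. Zabczyk, \emph{Structural properties of semilinear SPDEs driven by cylindrical stable processes}, Probab. Theory Related Fields 149 (2011); arXiv:0810.5063.

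\bibitem{RW} M. R\"ockner and F.-Y. Wang, \emph{Log-Harnack inequality for stochastic differential equations in Hilbert spaces and its consequences}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 13 (2010); arXiv:0911.0290.

\bibitem{SXX} X. Sun, Y. Xie and L. Xu, \emph{Exponential mixing for SPDEs driven by highly degenerate L\'evy noises}, arXiv:1510.01902.

\bibitem{WW} F.-Y. Wang and J. Wang, \emph{Harnack inequalities for stochastic equations driven by L\'evy noise}, J. Math. Anal. Appl. 410 (2014); arXiv:1212.0405.

\bibitem{WZ} L. Wang and X. Zhang, \emph{Harnack inequalities for SDEs driven by cylindrical $\alpha$-stable processes}, Potential Anal. 42 (2015); arXiv:1310.3927.

\bibitem{Xu} L. Xu, \emph{A modified log-Harnack inequality and asymptotically strong Feller property}, J. Evol. Equ. 11 (2011).

\bibitem{Zh} X. Zhang, \emph{Derivative formulas and gradient estimates for SDEs driven by $\alpha$-stable processes}, Stochastic Process. Appl. 123 (2013); arXiv:1204.2630.

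\end{thebibliography}

\end{document}
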